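\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bS{\mathbb{S}}
\newcommand\bI{\mathbb{I}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\cMC{\mathcal{MC}}
\newcommand\cDel{\mathcal{DEL}}
\newcommand\CSS{\mathcal{CSS}}
\newcommand\fN{\mathfrak{N}}
\newcommand\fC{\mathfrak{C}}
\newcommand\mmc{\underline{\mathrm{MC}}}
\newcommand\ddel{\mathrm{Del}}
\newcommand\Cat{\mathrm{Cat}}
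\newcommand\Dat{\mathrm{Dat}}
\newcommand\alg{\mathrm{alg}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Map{\mathrm{Map}}
\newcommand\id{\mathrm{id}}
\newcommand\hor{\mathrm{hor}}
\newcommand\pd{\partial}
\newcommand\bt{\bullet}
\newcommand\by{\times}
\newcommand\hq{/\!/}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Pridham proved that strong homotopy algebras, coalgebras and bialgebras over a simplicial category form a Segal space, and that this construction is a derived right adjoint to the inclusion of simplicial categories in quasi-descent data. We give a short proof of these results. Quasi-descent data embed in cosimplicial simplicial categories, and each row of Pridham's simplicial space is then the total space of a coherent nerve. The Segal property follows from one calculation of matching objects. The adjunction follows because the embedding has a right adjoint which preserves weak equivalences.
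\end{abstract}

\title{Strong homotopy bialgebras and the coherent nerve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A strong homotopy (s.h.) algebra for a monad $\top$, in the sense of Lada (\cite{Lad}), is an object $x$ with a map $\top x\to x$ which is associative up to a coherent system of homotopies, parametrised by cubes. The same cubes make sense for coalgebras of a comonad $\bot$ on a simplicial category, and for bialgebras of a distributive pair $(\top,\bot)$, such as sheaves of rings. The definition does not, however, suggest a way to compose s.h. morphisms.

Pridham solved this problem in \cite{Pri}. He encodes each of these situations as a quasi-descent datum $\cD$, which is a kind of graded simplicial category, and associates to it a simplicial space $\cMC(\cD)$ of s.h. diagrams. His main theorem has two parts. The first says that $\cMC(\cD)$ is a Segal space whenever $\cD$ is fibrant (\cite{Pri} Proposition 5.7). The second says that $\cMC(\cD)$ is Dwyer--Kan equivalent to a complete Segal space $\cN(\cD)$ defined by derived mapping spaces, and that
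$$
\Map^h_{sQ\Dat}(\alg^*\bI,\cD)\simeq \Map^h_{\CSS}(B\bI,\cMC(\cD))
$$
for all simplicial categories $\bI$ (\cite{Pri} Proposition 5.15, Corollary 5.19 and Theorem 5.21). When $\cD$ lies over a groupoid, there is a third equivalent model $\cDel(\cD)$ (\cite{Pri} Propositions 5.24 and 5.25). We prove these statements, under the same hypotheses, in Theorems \ref{segal} and \ref{main} and Proposition \ref{del}.

The original argument is the only one known to us. It turns on the contractibility of a quasi-bicomonoid $\diag^*\Xi$, which is defined by an adjoint functor theorem (\cite{Pri} Proposition 4.33). Contractibility is deduced from a presentation of the fundamental groupoids, a theory of cotangent complexes for quasi-comonoids, and a spectral sequence. The result is then fed into model structures on several categories of quasi-comonoids and quasi-descent data.

Our proof instead spreads $\cD$ out into a cosimplicial simplicial category $\Psi\cD$. Under this embedding, Lada's cubes become the cubes defining Cordier's coherent nerve $\fN$, and the zeroth row of $\cMC(\cD)$ becomes
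$$
\Tot\fN\Psi\cD .
$$
The matching maps of $\Psi\cD$ are visibly those of $\cD$, so the Segal property reduces to filling inner horns in a coherent nerve. Moreover, $\Psi$ has a right adjoint which preserves all weak equivalences, so derived mapping spaces of quasi-descent data can be calculated in cosimplicial simplicial categories. No cohomology, quasi-bicomonoids or model structures on quasi-descent data are needed. The contractibility of $\diag^*\Xi$ is not needed either, but Remark \ref{resolution} shows that its terms are nerves of posets with a final object.

We take only definitions from \cite{Pri}. The results we quote are standard facts about simplicial sets, simplicial categories and Segal spaces, and are stated before they are used. The Segal property needs only the elementary facts (A)--(C) of \S\ref{nerves}. The second part also uses the Quillen equivalences of Joyal, Lurie and Joyal--Tierney between models for $\infty$-categories, which \cite{Pri} does not use. We do not revisit the model structures of \cite{Pri}, or the separate results on Lie algebras and operads in its final section and appendices.

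Several ingredients have precedents. Each level of $\Psi\cD$ is an instance of the classical collage construction, and the right adjoint to $\Psi$ extends a construction made for cosimplicial groups in \cite{Pri} Definition 6.6. Total spaces of cosimplicial categories describe descent data in \cite{Hin} and \cite{Str}, and algebras for a homotopy coherent monad are constructed as a weighted limit in \cite{RV}. Colax monoidal functors on the category of intervals are related to the coherent nerve in \cite{LM}. Our way of passing between rows and columns of a bisimplicial set is that of \cite{JT}. The comparison of the coherent and levelwise nerves which results from Lemma \ref{rows} is due to Joyal and Joyal--Tierney; see \cite{Ara} Proposition 3.2.

There are three sections. Section \ref{datasn} recalls the definitions. Section \ref{cosimpsn} constructs $\Psi$ and its right adjoint, calculates matching objects, and identifies the rows of $\cMC(\cD)$. Section \ref{mapsn} treats $\cMC$, $\cN$ and $\cDel$ in turn.

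\tableofcontents

\section{Quasi-descent data}\label{datasn}

This section collects the definitions needed to state the theorem. We write $\bS$ for the category of simplicial sets, and $s\Cat$ for that of small categories enriched in $\bS$. We write $c\bS$ and $cs\Cat$ for their categories of cosimplicial objects, and $s\bS$ for simplicial objects in $\bS$.

\subsection{Data and their fibrations}

Let $\Delta_{**}\subset\Delta$ consist of the maps which preserve both endpoints. It is monoidal under concatenation, with $[a]\otimes[b]=[a+b]$. For $i\le j$ in $[m]$, let $\iota_{ij}\colon[j-i]\to[m]$ be the map $t\mapsto i+t$, and put $v_i:=\iota_{ii}$. Any $\theta\colon[m]\to[n]$ in $\Delta$ restricts to maps $\theta_{ij}$ in $\Delta_{**}$, characterised by
$$
\theta\,\iota_{ij}=\iota_{\theta i,\theta j}\,\theta_{ij}.
$$
These satisfy $\theta_{ik}=\theta_{ij}\otimes\theta_{jk}$ and $(\phi\theta)_{ij}=\phi_{\theta i,\theta j}\theta_{ij}$.

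\begin{definition}
A simplicial quasi-descent datum $\cD$, or just a datum, consists of a set $\Ob\cD$, functors $\cD(x,y)\colon\Delta_{**}\to\bS$ for $x,y\in\Ob\cD$, and associative products
$$
*\colon\cD(x,y)^a\by\cD(y,z)^b\to\cD(x,z)^{a+b}
$$
with identities in $\cD(x,x)^0$, such that $\theta(u)*\phi(w)=(\theta\otimes\phi)(u*w)$. A morphism is a map on objects together with natural transformations preserving products and identities. This gives a category $sQ\Dat$. A datum with one object is called a quasi-comonoid. The degree $0$ part of a datum $\cD$ is a simplicial category $\cD^0$.
\end{definition}

Products, and composition in simplicial categories, are written from left to right. Both orders occur in \cite{Pri}, and one passes between them by exchanging the arguments of $\cD(x,y)$.

\begin{examples}\label{exs}
(1) A simplicial category $\bI$ gives a datum $\alg^*\bI$, with $(\alg^*\bI)(x,y)$ the constant functor $\bI(x,y)$. The final datum is $\alg^*[0]$.

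(2) A monad $\top$ and a comonad $\bot$ on a simplicial category $\cB$, with a distributive law $\top\bot\to\bot\top$, give a datum with $\cD(x,y)^a=\cB(\top^ax,\bot^ay)$. The action of $\Delta_{**}$ comes from the structure maps of $\top$ and $\bot$, and $u*w$ is the composite
$$
\top^b\top^ax\xrightarrow{\top^bu}\top^b\bot^ay\to\bot^a\top^by\xrightarrow{\bot^aw}\bot^a\bot^bz .
$$
This datum governs bialgebras. It governs algebras when $\bot=\id$, and coalgebras when $\top=\id$.
\end{examples}

For a functor $X$ on $\Delta$ or $\Delta_{**}$, the matching object $M^aX$ is the limit of the $X^k$ over all non-identity surjections $[a]\to[k]$. Since surjections lie in $\Delta_{**}$, the definition is the same in both cases. The relative matching maps of $X\to Y$ are the maps $X^a\to Y^a\by_{M^aY}M^aX$.

\begin{definition}
A morphism $f\colon\cD\to\cD'$ of data is
\begin{enumerate}
\item a weak equivalence if all the maps $\cD(x,y)^a\to\cD'(fx,fy)^a$ are weak equivalences, and $\pi_0f^0$ is an equivalence of categories;
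\item a local (trivial) fibration if all relative matching maps of all the maps $\cD(x,y)\to\cD'(fx,fy)$ are (trivial) Kan fibrations.
\end{enumerate}
We call $\cD$ fibrant if $\cD\to\alg^*[0]$ is a local fibration.
\end{definition}

These are the weak equivalences and fibrant objects of \cite{Pri} Proposition 3.19. Note that $\alg^*\bI$ is fibrant whenever the spaces $\bI(x,y)$ are Kan complexes, because a constant functor $X$ has $M^aX=X^a$ for $a\ge1$.

For $L\in\bS$, let $\cD^L$ be the datum with the same objects as $\cD$, and with $\cD^L(x,y)^a:=(\cD(x,y)^a)^L$.

\begin{lemma}\label{power}
If $\cD\to\cF$ is a local fibration and $L\subset L'$, then $\cD^{L'}\to\cD^L\by_{\cF^L}\cF^{L'}$ is a local fibration which is bijective on objects. It is a local trivial fibration if $L\subset L'$ is anodyne.
\end{lemma}
\begin{proof}
Powers commute with matching objects, so this is axiom SM7 for $\bS$.
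\end{proof}

\subsection{Maurer--Cartan spaces}

\begin{definition}
Let $\Xi^a$ be the nerve of the poset of subsets of $[a]$ containing $0$ and $a$, ordered by reverse inclusion. Direct image and concatenation of subsets make $\Xi$ a quasi-comonoid. For a quasi-comonoid $E$, define $\mmc(E)\in\bS$ by $\mmc(E)_i:=\Hom(\Xi,E^{\Delta^i})$.
\end{definition}

To recover the coordinates of \cite{Pri} Definitions 3.5 and 3.10, set $t_j=0$ if $j$ belongs to the subset, and $t_j=1$ otherwise. Then $\Xi^{a+1}=(\Delta^1)^a$, the product inserts a $0$, and cofaces insert a $1$. Codegeneracies take the minimum of adjacent coordinates, or omit the first or last. In Example \ref{exs}(2), $\mmc(\cD(x,x))$ is the space of s.h. bialgebra structures on $x$.

\begin{definition}\label{MCdef}
For $K\in\bS$, let $h(K,\cD)$ be the datum whose objects are the maps $K_0\to\Ob\cD$, with
$$
h(K,\cD)(f,g)^a:=\prod_{k\in K_a}\cD(f(kv_0),g(kv_a))^a .
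$$
The operations are $(\theta e)_k=\theta(e_{k\theta})$ and $(e*e')_k=e_{k\iota_{0,a}}*e'_{k\iota_{a,a+b}}$, for $e,e'$ of degrees $a,b$. Define $\cMC(\cD)\in s\bS$ by
$$
\cMC(\cD)_n:=\coprod_{f\colon[n]\to\Ob\cD}\mmc\bigl(h(\Delta^n,\cD)(f,f)\bigr).
$$
\end{definition}

This is \cite{Pri} Definition 3.25, where $h(\Delta^n,\cD)(f,f)$ is written $\diag P_nf^{-1}\cD$.

For any category with weak equivalences, $\Map^h$ denotes the mapping spaces of its Dwyer--Kan localisation, which we regard as an $\infty$-category. In a model category, these are the derived function complexes (\cite{DK}). Thus the following agrees with \cite{Pri} Definition 5.11.

\begin{definition}
Define $\cN(\cD)\in s\bS$ by $\cN(\cD)_n:=\Map^h_{sQ\Dat}(\alg^*[n],\cD)$.
\end{definition}

\section{Cosimplicial categories}\label{cosimpsn}

We now move from data to cosimplicial simplicial categories. Call a simplicial functor a local (trivial) fibration if it is a (trivial) Kan fibration on all morphism spaces. We use Bergner's model structure on $s\Cat$ (\cite{Ber}). Its weak equivalences are the functors which are weak equivalences on morphism spaces and equivalences on $\pi_0$. Its fibrations are the local fibrations along which homotopy equivalences lift, given a lift of the source. We give $cs\Cat$ the associated Reedy model structure.

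\subsection{Adjoint functors}

\begin{definition}
For a datum $\cD$, let $\Psi^m\cD$ be the simplicial category with objects $[m]\by\Ob\cD$, morphisms
$$
\Psi^m\cD\bigl((i,x),(j,y)\bigr):=\begin{cases}\cD(x,y)^{j-i}&i\le j,\\ \emptyset&i>j,\end{cases}
$$
and composition $*$. Let $\theta\colon[m]\to[n]$ act by $(i,x)\mapsto(\theta i,x)$ on objects, and by $\theta_{ij}$ on morphisms. The identities satisfied by the maps $\theta_{ij}$ show that this defines $\Psi\cD\in cs\Cat$.
\end{definition}

For instance, $\Psi\alg^*\bI=[\bt]\by\bI$.

\begin{definition}
For $X\in cs\Cat$, let $\cE X$ be the datum with objects $\Ob X^0$ and
$$
\cE X(x,y)^a:=X^a(v_0x,v_ay).
$$
Maps in $\Delta_{**}$ act on these spaces because they preserve endpoints. For $u,w$ of degrees $a,b$, the product $u*w$ is the composite of $\iota_{0,a}u$ and $\iota_{a,a+b}w$ in $X^{a+b}$.
\end{definition}

\begin{proposition}\label{adjoint}
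The functor $\Psi$ is left adjoint to $\cE$, with $\cE\Psi=\id$, and both functors preserve weak equivalences. Consequently, for all data $\cA$ and $\cD$, the functor $\Psi$ induces an equivalence
$$
\Map^h_{sQ\Dat}(\cA,\cD)\simeq\Map^h_{cs\Cat}(\Psi\cA,\Psi\cD).
$$
\end{proposition}
\begin{proof}
The definitions give $\cE\Psi\cD=\cD$, and we take the identity as the unit. Define the counit $\varepsilon\colon\Psi^m\cE X\to X^m$ by $(i,x)\mapsto v_ix$ on objects, and by
$$
\iota_{ij}\colon X^{j-i}(v_0x,v_{j-i}y)\to X^m(v_ix,v_jy)
$$
on morphisms. It is a functor by the definition of $*$, and it is cosimplicial because $\theta\iota_{ij}=\iota_{\theta i,\theta j}\theta_{ij}$. Now $\cE\varepsilon$ is the identity, since $\iota_{0m}=\id_{[m]}$. Also $\varepsilon_{\Psi\cD}$ is the identity, since each $\iota_{ij}$ acts identically on the spaces $\cD(x,y)^a$ in $\Psi\cD$. These are the triangle identities.

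Both functors merely re-index morphism spaces. Every object of $\Psi^m\cD$ lies in a full subcategory $\{i\}\by\cD^0$, and $(\cE X)^0=X^0$. Hence both functors preserve weak equivalences.

They therefore descend to the localisations, as do the unit, the counit and the triangle identities. In the resulting adjunction the unit is invertible, so the left adjoint is fully faithful.
\end{proof}

\subsection{Matching objects}

\begin{lemma}\label{match}
Given a morphism $f\colon\cD\to\cD'$ and $m\ge1$, the relative matching functor
$$
p_m\colon\Psi^m\cD\to\Psi^m\cD'\by_{M^m\Psi\cD'}M^m\Psi\cD
$$
is bijective on objects. On morphisms from $(0,x)$ to $(m,y)$, it is the $m$th relative matching map of $\cD(x,y)\to\cD'(fx,fy)$. On all other morphism spaces it is an isomorphism.
\end{lemma}
\begin{proof}
A surjection from $[m]$ is determined by the set of edges $(e-1,e)$ which it collapses. Thus $M^m$ is a limit over the connected poset of non-empty subsets $A\subset\{1,\dots,m\}$. It follows that $\Ob M^m\Psi\cD=\Ob(M^m[\bt])\by\Ob\cD$, so the target of $p_m$ has objects $[m]\by\Ob\cD$.

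Consider morphisms from $(i,x)$ to $(j,y)$. If $i>j$, both sides are empty. If $i\le j$, the corresponding morphism space of $M^m\Psi\cD$ is
$$
\varprojlim_A\ \cD(x,y)^{\,j-i-|A\cap\{i+1,\dots,j\}|}.
$$
For $(i,j)=(0,m)$, this is $M^m\cD(x,y)$. Otherwise, choose $e\in\{1,\dots,m\}$ outside $\{i+1,\dots,j\}$. The transition map from $A$ to $A\cup\{e\}$ is always the identity, so the limit is the term indexed by $\{e\}$, namely $\cD(x,y)^{j-i}$. The same applies to $\cD'$, and the result follows.
\end{proof}

In level $0$, the relative matching functor $p_0$ is just $f^0$.

\begin{corollary}\label{reedy}
If $f$ is a local fibration and $f^0$ is a fibration in $s\Cat$, then $\Psi f$ is a Reedy fibration. If $\cD$ is fibrant, then $\Psi\cD$ is Reedy fibrant. Every datum admits a weak equivalence to a fibrant datum.
\end{corollary}
\begin{proof}
For $m\ge1$, Lemma \ref{match} shows that $p_m$ is a local fibration which restricts to an isomorphism over each $i\in[m]$. Every homotopy equivalence in the target lies over some $i$, so it lifts. This proves the first statement.

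The second follows by taking $\cD'=\alg^*[0]$. Indeed, $\Psi\cD'=[\bt]$ is Reedy fibrant, since any functor between posets is a fibration in $s\Cat$.

For the third, take a Reedy fibrant replacement $\Psi\cD\to X$. Then $\cD=\cE\Psi\cD\to\cE X$ is a weak equivalence. The $a$th matching map of $\cE X(x,y)$ is the effect of the fibration $X^a\to M^aX$ on morphisms from $v_0x$ to $v_ay$, so $\cE X$ is fibrant.
\end{proof}

\subsection{Nerves}\label{nerves}

The simplicial category $\Psi^m\Xi$ has objects $[m]$, and its space of morphisms from $i$ to $j$ is the nerve of the poset of subsets of $\{i,\dots,j\}$ containing $i$ and $j$. In other words, $\Psi\Xi$ is the cosimplicial object $\fC\Delta^{\bt}$ which defines the coherent nerve of \cite{Cor}:
$$
(\fN\bI)_m=\Hom(\Psi^m\Xi,\bI).
$$
We write $\fC$ for the left adjoint of $\fN$. Let $\Tot\colon c\bS\to\bS$ be right adjoint to $K\mapsto\Delta^{\bt}\by K$.

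\begin{definition}
For a datum $\cD$, set $R\cD:=\Tot\fN\Psi\cD\in\bS$.
\end{definition}

\begin{example}\label{Ralg}
We have $R\alg^*\bI=\Tot(\Delta^{\bt}\by\fN\bI)=\fN\bI$. This is because $\Tot$ of a constant object is that object, while the only cosimplicial map $\Delta^{\bt}\by K\to\Delta^{\bt}$ is the projection, as one sees on vertices.
\end{example}

\begin{lemma}\label{identify}
There are bijections $\Hom(K,R\cD)\cong\Hom(\Xi,h(K,\cD))$, natural in $K\in\bS$ and $\cD$. In particular, the $i$th row $[n]\mapsto(\cMC(\cD)_n)_i$ of $\cMC(\cD)$ is $R(\cD^{\Delta^i})$.
\end{lemma}
\begin{proof}
For a cosimplicial object $X$, define the cosimplicial object $C(K,X)$ by $C(K,X)^a:=\prod_{k\in K_a}X^a$, with $(\theta e)_k=\theta(e_{k\theta})$. Comparing definitions gives $\cE C(K,\Psi\cD)=h(K,\cD)$.

For $Y\in c\bS$, the Yoneda lemma identifies both maps $\Delta^{\bt}\by K\to Y$ and maps $\Delta^{\bt}\to C(K,Y)$ with families of functions $\phi_a\colon K_a\to(Y^a)_a$ such that $\theta^*\phi_b(k)=\theta_*\phi_a(k\theta)$ for all $\theta\colon[a]\to[b]$ and $k\in K_b$. Since $\fN$ preserves products,
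\begin{align*}
\Hom(K,R\cD)&\cong\Hom(\Delta^{\bt},\fN C(K,\Psi\cD))\\
&\cong\Hom(\Psi\Xi,C(K,\Psi\cD))\cong\Hom(\Xi,h(K,\cD)).
\end{align*}
For the last statement, take $K=\Delta^n$ and replace $\cD$ by $\cD^{\Delta^i}$.
\end{proof}

We will need the following standard facts.
\begin{enumerate}
\item[(A)] The functor $\fN$ sends local fibrations to inner fibrations. It sends local trivial fibrations which are surjective on objects to trivial fibrations. Indeed, for $n\ge1$, applying $\fC$ to an inner horn or to the boundary of $\Delta^n$ changes only the space of morphisms from $0$ to $n$, replacing the cube by an open box or by its boundary (\cite{CP}; see \cite{Lur} Proposition 1.1.5.10).
\item[(B)] If $Y\to Z$ is an inner fibration or a trivial fibration, then so is $Y^{K'}\to Y^K\by_{Z^K}Z^{K'}$ for any inclusion $K\subset K'$. Inner fibrations have the right lifting property for the spine $S_n\subset\Delta^n$, the union of the edges $(j-1,j)$. (These are due to Joyal; see \cite{Lur} Corollary 2.3.2.5 and \cite{JT} Lemma 1.21.)
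\item[(C)] For $Y\to Z$ in $c\bS$, the skeleta of $\Delta^{\bt}$ express $\Tot Y\to\Tot Z$ as the limit of a tower. Its $m$th step is a pullback of the map formed as in (B) from $\pd\Delta^m\subset\Delta^m$ and the $m$th relative matching map (\cite{GJ} \S\S VII.4 and VIII.1).
\end{enumerate}

\begin{proposition}\label{Rfib}
If $f\colon\cD\to\cD'$ is a local fibration, then $Rf$ is an inner fibration. If $f$ is a local trivial fibration which is surjective on objects, then $Rf$ is a trivial fibration.
\end{proposition}
\begin{proof}
By Lemma \ref{match}, each $p_m$ is a local fibration in the first case, and a local trivial fibration surjective on objects in the second. As $\fN$ preserves limits, the maps $\fN p_m$ are the relative matching maps of $\fN\Psi f$. Now apply (A), (B) and (C).
\end{proof}

\section{Mapping spaces}\label{mapsn}

We can now prove the theorem. For $X\in s\bS$ and $K\in\bS$, let $X(K)$ be the simplicial set whose $i$-simplices are the maps from $K$ to the $i$th row of $X$, so $X(\Delta^n)=X_n$. Recall from \cite{Rez} that $X$ is Reedy fibrant if the maps $X_n\to X(\pd\Delta^n)$ are Kan fibrations. It is a Segal space if, in addition, the Segal maps
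$$
X_n\to X(S_n)=X_1\by_{X_0}\dots\by_{X_0}X_1
$$
are weak equivalences for $n\ge2$.

\subsection{$\cMC$}

\begin{theorem}\label{segal}
If $\cD$ is fibrant, then $\cMC(\cD)$ is a Segal space.
\end{theorem}
\begin{proof}
By Lemma \ref{identify}, $\cMC(\cD)(K)$ is the coproduct, over $f\colon K_0\to\Ob\cD$, of the spaces $X_f(K):=\mmc(h(K,\cD)(f,f))$. The same lemma gives, for every $L\in\bS$,
\begin{equation}\label{transpose}
\Hom(L,X_f(K))\cong\{\text{maps }K\to R(\cD^L)\text{ with underlying objects }f\}.
\end{equation}

If $L$ is connected, we can sum over $f$ to get $\Hom(L,\cMC(\cD)(K))\cong\Hom(K,R(\cD^L))$. Horns are connected, so lifting $\Lambda^i_k\subset\Delta^i$ against $\cMC(\cD)_n\to\cMC(\cD)(\pd\Delta^n)$ is the same as lifting $\pd\Delta^n\subset\Delta^n$ against
$$
R(\cD^{\Delta^i})\to R(\cD^{\Lambda^i_k}).
$$
This map is a trivial fibration by Lemma \ref{power} and Proposition \ref{Rfib}. Hence $\cMC(\cD)$ is Reedy fibrant.

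The spine contains every vertex, so the Segal map is the coproduct of the maps $X_f(\Delta^n)\to X_f(S_n)$. By \eqref{transpose}, lifting $\pd\Delta^i\subset\Delta^i$ against one of these amounts to lifting $S_n\subset\Delta^n$ against
$$
R(\cD^{\Delta^i})\to R(\cD^{\pd\Delta^i}).
$$
This map is an inner fibration, again by Lemma \ref{power} and Proposition \ref{Rfib}. By (B) the lift exists, so the Segal maps are trivial fibrations.
\end{proof}

Applied to a fibrant replacement of the datum in Example \ref{exs}(2), this gives the Segal space of s.h. algebras, coalgebras or bialgebras.

\subsection{$\cN$}

For $K\in\bS$, let $K^{\hor}\in s\bS$ have every row equal to $K$. For $\bI\in s\Cat$, let $B\bI\in s\bS$ be the levelwise nerve, so $(B\bI)_n=\coprod\bI(x_0,x_1)\by\dots\by\bI(x_{n-1},x_n)$. Write $\bS_J$ for $\bS$ with Joyal's model structure, whose fibrant objects are the quasi-categories, and call its fibrations and weak equivalences categorical. We use the following results.
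\begin{enumerate}
\item[(D)] The functor $\fN\colon s\Cat\to\bS_J$ is a right Quillen equivalence (\cite{Lur} Theorem 2.2.5.1). Hence so is $\fN\colon cs\Cat\to c\bS_J$ for the Reedy model structures (\cite{Hir} Proposition 15.4.1). Categorical fibrations have the closure property in (B) (\cite{JT} Theorem 1.9).
\item[(E)] The Reedy model structure on $s\bS$ has a simplicial left Bousfield localisation $\CSS$, whose fibrant objects are the complete Segal spaces. All objects are cofibrant. A map of Segal spaces is a weak equivalence in $\CSS$ if and only if it is a Dwyer--Kan equivalence (\cite{Rez} Theorems 7.2 and 7.7).
\item[(F)] The functor $(-)^{\hor}\colon\bS_J\to\CSS$ is a left Quillen equivalence. A map in $s\bS$ which is a categorical equivalence on every row is a weak equivalence in $\CSS$ (\cite{JT} Theorems 4.11 and 4.5).
\end{enumerate}
The cubes in \cite{Lur} have the opposite orientation to ours. The difference is the automorphism of $s\Cat$ which replaces each morphism space by its opposite, and this preserves the model structure. Note that (C) and (D) make $\Tot\colon c\bS_J\to\bS_J$ right Quillen.

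\begin{lemma}\label{rows}
For fibrant $\cD\in sQ\Dat$ and $\bI\in s\Cat$, there are natural weak equivalences
$$
(R\cD)^{\hor}\to\cMC(\cD),\qquad B\bI\to\cMC(\alg^*\bI)
$$
in $\CSS$. In particular, $(\fN\bI)^{\hor}$ and $B\bI$ are naturally weakly equivalent.
\end{lemma}
\begin{proof}
On the $i$th row, the first map is $R\cD\to R(\cD^{\Delta^i})$. This is a section of the trivial fibration given by evaluation at a vertex of $\Delta^i$, so (F) applies.

By Example \ref{Ralg}, the $i$-simplices of $\cMC(\alg^*\bI)_n$ are the functors $\fC\Delta^n\to\bI^{\Delta^i}$, while those of $(B\bI)_n$ are the functors $[n]\to\bI^{\Delta^i}$. The second map comes from $\fC\Delta^n\to[n]$. It is an isomorphism for $n\le1$, so for $n\ge 2$ it is a section of the Segal map of $\cMC(\alg^*\bI)$. By Theorem \ref{segal}, it is a levelwise weak equivalence.

For the last statement, take $\cD=\alg^*\bI$.
\end{proof}

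\begin{theorem}\label{main}
Let $\cD$ be any datum, $\cD^f$ a fibrant replacement, and $\cN(\cD)^f$ a Reedy fibrant replacement of $\cN(\cD)$. Then $\cN(\cD)^f$ is a complete Segal space, and there is a Dwyer--Kan equivalence $\cMC(\cD^f)\to\cN(\cD)^f$. For every simplicial category $\bI$, there are natural equivalences
\begin{align*}
\Map^h_{sQ\Dat}(\alg^*\bI,\cD)&\simeq\Map^h_{s\bS}(B\bI,\cN(\cD))\\
&\simeq\Map^h_{\CSS}(B\bI,\cN(\cD))\simeq\Map^h_{\CSS}(B\bI,\cMC(\cD^f)),
\end{align*}
where $s\bS$ has the Reedy model structure.
\end{theorem}
\begin{proof}
We may assume that $\cD=\cD^f$. We may also assume that $\bI$ is fibrant, since applying $\mathrm{Ex}^\infty$ to its morphism spaces changes $\alg^*\bI$ and $B\bI$ only by natural levelwise weak equivalences. By Corollary \ref{reedy}, $\Psi\alg^*\bI=[\bt]\by\bI$ and $\Psi\cD$ are then Reedy fibrant. Quillen adjunctions and equivalences induce adjunctions and equivalences of localisations (\cite{MG}), so
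\begin{align*}
\Map^h_{sQ\Dat}(\alg^*\bI,\cD)
&\simeq\Map^h_{cs\Cat}([\bt]\by\bI,\Psi\cD)&&\text{by Proposition \ref{adjoint}}\\
&\simeq\Map^h_{c\bS_J}(\Delta^{\bt}\by\fN\bI,\fN\Psi\cD)&&\text{by (D)}\\
&\simeq\Map^h_{\bS_J}(\fN\bI,R\cD)&&\text{as $\Tot$ is right Quillen}\\
&\simeq\Map^h_{\CSS}((\fN\bI)^{\hor},(R\cD)^{\hor})&&\text{by (F)}\\
&\simeq\Map^h_{\CSS}(B\bI,\cMC(\cD))&&\text{by Lemma \ref{rows}.}
\end{align*}
Each step is an equivalence of space-valued functors of $\bI$ and $\cD$.

Let $\cMC(\cD)\to W$ be a fibrant replacement in $\CSS$. Since $B[n]=(\Delta^n)^{\hor}$, taking $\bI=[n]$ gives $\cN(\cD)_n\simeq W_n$, as functors of $[n]$. So $\cN(\cD)$ and $W$ are weakly equivalent for the Reedy model structure (\cite{Lur} Proposition 4.2.4.4), and there is a levelwise weak equivalence $W\to\cN(\cD)^f$. Thus $\cN(\cD)^f$ is a complete Segal space. By (E) and Theorem \ref{segal}, $\cMC(\cD)\to\cN(\cD)^f$ is a Dwyer--Kan equivalence.

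Finally, $W$ is fibrant in both $s\bS$ and $\CSS$. The simplicial set of maps $B\bI\to W$ therefore computes each of the last three spaces in the statement.
\end{proof}

\begin{remark}\label{resolution}
We can also describe the resolution used in \cite{Pri}. For a poset $P$, the space $\fC P(p,q)$ is the nerve of the poset of finite chains from $p$ to $q$, ordered by reverse inclusion. Put $Q_n:=\cE\fC(\Delta^{\bt}\by\Delta^n)$. A chain from $(i,p)$ to $(j,q)$ in $[m]\by[n]$ lies in $\{i,\dots,j\}\by[n]$, so $\Psi Q_n=\fC(\Delta^{\bt}\by\Delta^n)$. Hence $\Hom(Q_n,\cD)=(R\cD)_n$, which identifies $Q_n$ with the datum $P_n^*\diag^*\Xi$ of \cite{Pri}.

For $p\le q$, the space $Q_n(p,q)^a$ is the nerve of the poset of chains from $(0,p)$ to $(a,q)$ in $[a]\by[n]$. The chain $\{(0,p),(a,q)\}$ is a final object, so $Q_n\to\alg^*[n]$ is a weak equivalence. Since $(\diag^*\Xi)^{a,n}=Q_n(0,n)^a$, this recovers \cite{Pri} Proposition 4.33.

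On the zeroth row, the comparison in Theorem \ref{main} sends $Q_n\to\cD$ to the zigzag $\alg^*[n]\leftarrow Q_n\to\cD$. By Lemma \ref{rows} this determines it up to homotopy, so it is the comparison map of \cite{Pri}.
\end{remark}

\subsection{$\cDel$}

Assume from now on that $\cD$ is fibrant and that $\Gamma:=\cD^0$ is a simplicial groupoid. For a $\Gamma$-diagram $X$ in $\bS$, write $X\hq\Gamma:=X\by_\Gamma W\Gamma$ for the Borel construction. The groupoid $\Gamma$ acts on the spaces $\mmc(\cD(x,x))$ by $\omega\mapsto g^{-1}*\omega*g$, and \cite{Pri} defines
$$
\ddel(\cD):=\cMC(\cD)_0\hq\Gamma,\qquad
\cDel(\cD)_n:=\ddel(h(\Delta^n,\cD))=\cMC(\cD)_n\hq\Gamma^{\by(n+1)}.
$$
Two further groups of standard facts are needed.
\begin{enumerate}
\item[(G)] For a quasi-category $Y$ and $K\in\bS$, the map $Y^K\to Y^{K_0}$ is conservative, meaning that it reflects invertibility of edges. Conservative categorical fibrations of quasi-categories are stable under pullback among quasi-categories, and are Kan fibrations when the target is a Kan complex. A quasi-category whose edges are all invertible is a Kan complex (Joyal; see \cite{JT} 1.23--1.25).
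\item[(H)] We have $(X\hq\Gamma)_k=(\coprod_xX(x)_k)\by_{\Ob\Gamma}(\bar W\Gamma)_k$, so the Borel construction preserves limits of pairs $(\Gamma,X)$. The space $\bar W\Gamma$ is a Kan complex with vertices $\Ob\Gamma$, and $X\hq\Gamma\to\bar W\Gamma$ is a bundle with fibres $X(x)$, trivialised over each simplex naturally in $X$. Thus $-\hq\Gamma$ preserves Kan fibrations and trivial fibrations. The spaces $\Gamma(x,-)\hq\Gamma$ are contractible Kan complexes (\cite{GJ} \S\S V.4 and V.7).
\end{enumerate}

\begin{lemma}\label{kan}
The simplicial set $R\cD$ is a Kan complex.
\end{lemma}
\begin{proof}
The object $Y:=\fN\Psi\cD$ is Reedy fibrant in $c\bS_J$. Consider the tower (C) for $\Tot Y$. Its bottom term $Y^0=\fN\Gamma$ is a Kan complex. For $m\ge1$, the $m$th step is a pullback of the categorical fibration
$$
(Y^m)^{\Delta^m}\to(Y^m)^{\pd\Delta^m}\by_{(M^mY)^{\pd\Delta^m}}(M^mY)^{\Delta^m},
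$$
which is conservative because $\pd\Delta^m$ contains every vertex. By (G) and induction, every step is a Kan fibration between Kan complexes.
\end{proof}

The maps $[a]\to[0]$ give a morphism $\cD\to\alg^*\Gamma$. It is a local fibration, since its relative matching maps are the identity for $a=0$, and the matching maps of $\cD$ for $a\ge1$. It sends an s.h. morphism to its underlying morphism in $\cMC(\alg^*\Gamma)_1=\coprod\Gamma(x,y)$. Recording the source as well gives a map
$$
\pi\colon\cMC(\cD)_1\to\coprod_{x,y}\mmc(\cD(x,x))\by\Gamma(x,y).
$$
This is equivariant for $\Gamma\by\Gamma$, where $(k,l)$ sends $(\omega,g)$ to $(k^{-1}*\omega*k,\,k^{-1}*g*l)$.

\begin{lemma}\label{pi}
The map $\pi$ is a trivial fibration.
\end{lemma}
\begin{proof}
For $i\ge0$, consider the morphism
$$
q\colon\cD^{\Delta^i}\to\cF:=\cD^{\pd\Delta^i}\by_{\alg^*\Gamma^{\pd\Delta^i}}\alg^*\Gamma^{\Delta^i}.
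$$
By Lemma \ref{power}, $q$ is a local fibration between fibrant data. In degree $0$ it is the identity on the simplicial groupoid $\Gamma^{\Delta^i}$. So $Rq$ is a categorical fibration, by Corollary \ref{reedy} and (D). By Lemma \ref{kan} its source and target are Kan complexes, so (G) makes it a Kan fibration.

Now $R$ preserves fibre products. By \eqref{transpose}, a lifting problem for $\pd\Delta^i\subset\Delta^i$ against $\pi$ is therefore an edge of $R\cF$ together with a lift of its source to $R(\cD^{\Delta^i})$. Any lift of the edge with that source solves the problem.
\end{proof}

\begin{proposition}\label{del}
The simplicial space $\cDel(\cD)$ is a complete Segal space, all of whose structure maps are weak equivalences. The inclusion $\cMC(\cD)\to\cDel(\cD)$ is a Dwyer--Kan equivalence. Hence $\cDel(\cD)\simeq\cN(\cD)$, and $\ddel(\cD)\simeq\Map^h_{sQ\Dat}(\alg^*[n],\cD)$ for all $n$.
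\end{proposition}
\begin{proof}
Write $X:=\cDel(\cD)$. By (H), $X_0$ is a Kan complex, and $X(K)=\cMC(\cD)(K)\hq\Gamma^{\by(n+1)}$ for any $K\subset\Delta^n$ containing every vertex. So Theorem \ref{segal} and (H) show that $X$ is a Segal space.

The source map $X_1\to X_0$ factors as $\pi\hq(\Gamma\by\Gamma)$, followed by the Borel construction of the projections
$$
\mmc(\cD(x,x))\by(\Gamma(x,-)\hq\Gamma)\to\mmc(\cD(x,x)).
$$
By Lemma \ref{pi} and (H), it is a trivial fibration. The Segal condition then makes each initial vertex map $X_n\to X_0$ a weak equivalence. Thus all the degeneracies $X_0\to X_n$, and hence all structure maps, are weak equivalences. In particular, $X$ is complete.

The space $\cMC(\cD)_n$ is the pullback of $X_n$ along $(\Ob\Gamma)^{n+1}\to(\bar W\Gamma)^{n+1}$. So $\cMC(\cD)\to X$ is bijective on vertices of level $0$, and identifies the fibres of $X_1\to X_0\by X_0$ over them. That is, it is bijective on objects and an isomorphism on mapping spaces, so it is a Dwyer--Kan equivalence. By (E) and Theorem \ref{main}, $X$ and $\cN(\cD)^f$ are both fibrant replacements of $\cMC(\cD)$ in $\CSS$, and hence are levelwise weakly equivalent.
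\end{proof}

\end{document}
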